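\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\avg}{avg}

\title{Weak and strong invariance principles for non-causal\\ weakly dependent sequences under optimal conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
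Doukhan \& Wintenberger (2007) proved Donsker's theorem for $\kappa$- and $\lambda$-weakly dependent stationary sequences with a moment of order $m>2$, when the coefficients decay with exponents larger than $2+\frac1{m-2}$ and $4+\frac2{m-2}$ respectively. We show that a finite variance and $\sum\kappa(r)<\infty$ suffice. Under $\lambda$-dependence, the quantile condition known in the causal case suffices. The same assumptions also yield Strassen's almost sure invariance principle. They are optimal for both principles: we give a counterexample for every non-summable rate $\kappa$, and for every rate $\lambda$ and symmetric marginal law violating the quantile condition.
\end{abstract}

\section{Introduction}

Let $(X_t)_{t\in\Z}$ be a real, centered, strictly stationary process and let $S_n=X_1+\dots+X_n$. Doukhan \& Louhichi \cite{DL} measure its dependence through covariances between Lipschitz functions of past and future values. In the non-causal conditions $\kappa$, $\eta$ and $\lambda$, the bound grows with the number of past variables as well as with the number of future ones. These conditions cover two-sided Bernoulli shifts, but they give no bound on conditional expectations given the whole past.

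Doukhan \& Wintenberger \cite{DW} obtain the weak invariance principle when $\E|X_0|^m<\infty$ for some $m>2$ and
\begin{equation}\label{old}
\kappa(r)=O(r^{-\kappa}),\ \ \kappa>2+\frac1{m-2},\qquad\text{or}\qquad
\lambda(r)=O(r^{-\lambda}),\ \ \lambda>4+\frac2{m-2}.
\end{equation}
These are the conditions recorded in the survey \cite{DN}, and we know of no published improvement of them.

More is known under additional structure. For associated sequences, Newman \& Wright \cite{NW} need only a finite variance and summable covariances. For strongly mixing sequences, the quantile condition of Doukhan, Massart \& Rio \cite{DMR} gives Donsker's theorem, and Rio \cite{Rio} shows that it also gives Strassen's invariance principle \cite{Str}. Dedecker \& Doukhan \cite{DD} prove Donsker's theorem under the analogous condition on the causal coefficients $\theta$, and strong approximations under causal coefficients are given in \cite{DDM}. For bounded observables of dynamical systems, Fleming-V\'azquez \cite{FV} and Fleming-V\'azquez \& Wang \cite{FW} obtain weak invariance principles under a correlation bound of order $r^{-\gamma}$, $\gamma>1$. That bound is assumed for all separately Lipschitz functions of past and future, and not only for products.

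We prove that non-causality costs nothing. Under $\kappa$-dependence, $\E X_0^2<\infty$ and $\sum\kappa(r)<\infty$ imply both the weak and the strong invariance principle. Under $\lambda$-dependence, both hold under the causal condition of \cite{DD}. Neither condition can be weakened.

The proofs rest on a dyadic recursion for the quantities $\E(M-y)_+^2$, where $M$ is the largest partial sum of a block. It replaces the moment bound of order larger than $2$ used in \cite{DW}, from which we keep the induction on dyadic lengths. Its splitting step is in the spirit of Hoffmann-J\o rgensen's inequality \cite{HJ}. For the strong principle we factorize characteristic functions, as Newman \cite{New} does, along a Cantor-like set. Such sets were used by Merlev\`ede, Peligrad \& Rio \cite{MPR} and by Gou\"ezel \cite{Gou}. We then couple blocks successively, following Berkes \& Philipp \cite{BP}. A random translation of the blocks makes this possible without conditioning on the whole past.

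Section \ref{results} contains the definitions and results, Section \ref{examples} some examples, and Section \ref{proofs} the proofs. We do not address the rates in the central limit theorem studied in \cite{DW}, nor the conjecture on projective criteria made there.

\section{Definitions and main results}\label{results}

\subsection{Weak dependence assumptions}

Lipschitz constants on $\R^u$ always refer to the norm $|x_1|+\dots+|x_u|$.

\begin{definition}[\cite{DL,DW}]
Let $\epsilon(r)\downarrow0$. The process is $(\epsilon,\psi)$-weakly dependent if
\begin{equation}\label{wd}
|\cov(f(X_{s_1},\dots,X_{s_u}),g(X_{t_1},\dots,X_{t_v}))|\le\psi(u,v,\Lip f,\Lip g)\,\epsilon(r)
\end{equation}
whenever $r\ge1$, $s_1\le\dots\le s_u\le s_u+r\le t_1\le\dots\le t_v$, and $f,g$ are Lipschitz and bounded by $1$. The coefficient $\epsilon(r)$ is written
\begin{itemize}
\item $\kappa(r)$ if $\psi(u,v,a,b)=uvab$;
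\item $\theta(r)$ if $\psi(u,v,a,b)=vb$;
\item $\eta(r)$ if $\psi(u,v,a,b)=ua+vb$;
\item $\lambda(r)$ if $\psi(u,v,a,b)=uvab+ua+vb$.
\end{itemize}
\end{definition}

Each of the first three conditions implies the last one with the same coefficients. When $\E X_0^2<\infty$, set
\[
\Psi(x)=\inf_{T>0}\big\{Tx+\E[\,|X_0|(|X_0|-T)_+]\big\},\qquad x\ge0 .
\]
This function is concave and nondecreasing, $\Psi(0)=0$, and $\Psi(x)=\E X_0^2$ for $x\ge\E|X_0|$. Let $Q$ be the nonincreasing quantile function of $|X_0|$. Then
\begin{equation}\label{psiQ}
\Psi\Big(\int_0^\alpha Q\Big)=\int_0^\alpha Q^2,\qquad 0\le\alpha\le1 .
\end{equation}
Indeed $T\int_0^\alpha Q+\int_0^1Q(Q-T)_+\ge\int_0^\alpha Q^2$, with equality at $T=Q(\alpha)$.

Our proofs use only the following block coefficients. An interval means a finite set of consecutive integers, and $X_I=(X_t)_{t\in I}$.

\begin{definition}
For $j\ge0$, let
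\[
\eps_j=2^j\sup\frac{|\cov(f(X_I),g(X_J))|}{(\max J-\min I+1)^2},
\]
where the supremum is over intervals $I,J$ with $\min J-\max I\ge2^j$ and $1$-Lipschitz functions $f,g$, bounded or not.
\end{definition}

Note that $\eps_j\le2^j\E X_0^2$.

\subsection{Main results}

Let $W_n(t)=S_{[nt]}/\sqrt n$. We say that \emph{both invariance principles hold} if $\E S_n^2/n$ has a finite limit $\sigma^2$ and the following two statements are true.
\begin{itemize}
\item[(W)] The sequence $(\max_{k\le n}S_k^2/n)_{n\ge1}$ is uniformly integrable, and $W_n$ converges in distribution in $D([0,1])$ to $\sigma W$, where $W$ is a standard Brownian motion.
\item[(S)] On an enlarged probability space there is a standard Brownian motion $W$ with
\[
S_n-\sigma W(n)=o\big(\sqrt{n\log\log n}\big)\quad\text{almost surely.}
\]
\end{itemize}
Statement (S) contains the functional law of the iterated logarithm. In the next two theorems the process is stationary and centered, and $\E X_0^2<\infty$.

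\begin{theorem}[$\kappa$-dependence]\label{thk}
If the process is $\kappa$-weakly dependent and $\sum_{r\ge1}\kappa(r)<\infty$, then both invariance principles hold, with $\sigma^2=\sum_{k\in\Z}\E X_0X_k$.
\end{theorem}

\begin{theorem}[$\lambda$-dependence]\label{thl}
If the process is $\lambda$-weakly dependent and
\begin{equation}\label{dmr}
\sum_{r\ge1}\Psi(\lambda(r))<\infty,
\end{equation}
then both invariance principles hold, with $\sigma^2=\sum_{k\in\Z}\E X_0X_k$.
\end{theorem}

By \eqref{psiQ}, condition \eqref{dmr} is the condition of \cite{DD} with $\lambda$ in place of $\theta$. For bounded variables it reads $\sum\lambda(r)<\infty$. Both theorems have a converse.

\begin{theorem}[Optimality]\label{thopt}
\begin{enumerate}
\item[(i)] Take any symmetric law with finite variance and any sequence $\lambda(r)\downarrow0$ for which \eqref{dmr} fails. There is a stationary process with this marginal law, $\theta$-weakly dependent with $\theta(r)=\lambda(r)$, such that
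\begin{equation}\label{fail}
(S_n/\sqrt n)\text{ is not tight}\quad\text{and}\quad\limsup_n\frac{|S_n|}{\sqrt{n\log\log n}}=\infty\ \text{ a.s.}
\end{equation}
\item[(ii)] If $\kappa(r)\downarrow0$ and $\sum\kappa(r)=\infty$, there is a centered stationary process with values $\pm1$, $\kappa$-weakly dependent with these coefficients, which satisfies \eqref{fail}.
\item[(iii)] For the same $\kappa(r)$, there is also a centered, square integrable, $\kappa$-weakly dependent stationary process with uncorrelated terms such that $W_n$ converges to a nondegenerate Brownian motion in finite-dimensional distributions, but does not converge in $D([0,1])$.
\end{enumerate}
\end{theorem}

Part (iii) shows that summability remains necessary for (W) even when the covariances vanish.

\begin{remark}
If $\mu=\E|X_0|^m<\infty$ with $m>2$, then
\[
\Psi(x)\le\inf_T(Tx+\mu T^{2-m})\le2\mu^{\frac1{m-1}}x^{\frac{m-2}{m-1}}.
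\]
Hence the conditions \eqref{old} become
\[
\kappa>1,\qquad\qquad\lambda>1+\frac1{m-2}.
\]
Both fail at equality. For the second, take $Q(\alpha)=\alpha^{-1/m}|\log\alpha|^{-1/2}$ near $0$. Then $\mu<\infty$ and $\Psi(x)\asymp x^{\frac{m-2}{m-1}}|\log x|^{-\frac m{2m-2}}$ near $0$, so Theorem \ref{thopt}(i) applies to $\lambda(r)=r^{-\frac{m-1}{m-2}}$.
\end{remark}

Theorems \ref{thk} and \ref{thl} are special cases of the following criterion.

\begin{theorem}[Block criterion]\label{thb}
Let $(X_t)$ be stationary and centered, with $\Gamma=\E X_0^2+\sum_{j\ge0}\eps_j<\infty$. Then both invariance principles hold. Moreover $\E\max_{k\le n}S_k^2\le C\Gamma n$ for an absolute constant $C$.
\end{theorem}

\section{Examples}\label{examples}

\subsection{Lipschitz processes with dependent inputs}

Let $\Phi$ be a function on finitely supported sequences with $|\Phi(x)-\Phi(x')|\le\sum_ib_i|x_i-x_i'|$ and $\sum_ib_i<\infty$. For stationary square integrable inputs $(Y_t)$, define $X_t=\Phi(Y_{t-i},i\in\Z)$ as the limit in $L^2$ of the variables $X_t^{(r)}$ obtained by setting $Y_{t-i}=0$ for $|i|>r$. Adding a constant to $\Phi$, we may assume $\E X_0=0$.

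\begin{lemma}\label{lemlip}
If $\sum_i|i|b_i<\infty$ and $\sum_j\eps_j(Y)<\infty$, then $\sum_j\eps_j(X)<\infty$.
\end{lemma}

Thus both invariance principles hold for $X$ as soon as $\sum|i|b_i<\infty$ and the centered inputs satisfy the assumptions of Theorem \ref{thk} or \ref{thl}. Suppose for instance that $b_i=O(|i|^{-b})$ with $b>2$, $\E|Y_0|^m<\infty$ and $\lambda_Y(r)=O(r^{-a})$. We need $a>1+\frac1{m-2}$, whereas \cite{DW} requires $a>\frac{b+1}{b-1}\big(4+\frac2{m-2}\big)$.

\subsection{Non-causal Bernoulli shifts}

Let $X_t$ be a centered, square integrable function of an independent and identically distributed sequence $(\xi_{t-i})_{i\in\Z}$. Suppose that $X_0$ is within distance $\delta_r\downarrow0$ in $L^1$ of a function of $(\xi_i)_{|i|\le r}$. Then the process is $\eta$-weakly dependent with $\eta(r)=2\delta_{[(r-1)/2]}$; see \cite{DL}. Both invariance principles therefore hold if $\sum_r\Psi(\delta_r)<\infty$.

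\subsection{Associated and Gaussian sequences}

Square integrable associated sequences and Gaussian sequences satisfy
\begin{equation}\label{qa}
|\cov(f(X_I),g(X_J))|\le\Lip f\,\Lip g\sum_{s\in I,\,t\in J}|\cov(X_s,X_t)|
\end{equation}
for disjoint finite sets $I,J$; see \cite{BS}. This gives $\eps_j\le2^j\sum_{r\ge2^j}|\cov(X_0,X_r)|/r$, hence $\sum_j\eps_j\le2\sum_{r\ge1}|\cov(X_0,X_r)|$. So Theorem \ref{thb} also contains the theorem of \cite{NW}.

\section{Proofs of the main results}\label{proofs}

Let $f_T(x)=(x\vee(-T))\wedge T$. For a finite set $A$ and an interval $I$, write
\[
S(A)=\sum_{t\in A}X_t,\qquad M(I)=\max\{|S(J)|:J\subset I\text{ an interval}\},\qquad M_j=M([1,2^j]).
\]
The variable $M(I)$ is a $1$-Lipschitz function of $X_I$. It is nondecreasing in $I$ and subadditive over adjacent intervals.

Let $F$ and $G$ be Lipschitz functions of $(X_t)_{t\in A}$ and $(X_t)_{t\in A'}$. If $\min A'-\max A\ge2^j$ and $A\cup A'$ lies in an interval of $\ell$ points, the definition of $\eps_j$ gives
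\begin{equation}\label{B}
|\cov(F,G)|\le\ell^2\,2^{-j}\eps_j\Lip F\,\Lip G .
\end{equation}
For complex functions the same holds with a factor $4$.

\subsection{Comparison of the coefficients}

\begin{lemma}\label{compare}
Assume $\E X_0^2<\infty$.
\begin{enumerate}
\item[(i)] Under $\kappa$-dependence, $\eps_j\le2^j\kappa(2^j)$ and $|\cov(X_0,X_r)|\le\kappa(r)$.
\item[(ii)] $\lambda$-dependence implies $\kappa$-dependence with $\kappa(r)=\lambda(r)+4\Psi(\lambda(r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply \eqref{wd} to $f_T\circ f/T$ and $f_T\circ g/T$, multiply by $T^2$ and let $T\to\infty$. This extends \eqref{wd} to all Lipschitz functions, and both bounds follow.

(ii) We may take $f,g$ to be $1$-Lipschitz with $f(0)=g(0)=0$. Let $F,G$ be the two variables in \eqref{wd}. Let $\bar F,\bar G$ be the same functions of the truncated variables $f_T(X_t)$. Since $|\bar F|\le uT$ and $|\bar G|\le vT$, applying \eqref{wd} to $\bar F/(uT)$ and $\bar G/(vT)$ gives
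\[
|\cov(\bar F,\bar G)|\le uv(1+2T)\lambda(r).
\]
Next, $|F-\bar F|\le\sum_i(|X_{s_i}|-T)_+$ and $|G|\le\sum_k|X_{t_k}|$. By the rearrangement inequality, both $\E[(|X_s|-T)_+|X_t|]$ and $\E(|X_s|-T)_+\,\E|X_t|$ are at most $e_T=\E[|X_0|(|X_0|-T)_+]$. Hence $|\cov(F-\bar F,G)|\le2uve_T$, and likewise $|\cov(\bar F,G-\bar G)|\le2uve_T$. Add the three bounds and optimize in $T$.
\end{proof}

Unless $X_0=0$, concavity of $\Psi$ shows that \eqref{dmr} implies $\sum\lambda(r)<\infty$. Also, $\sum\kappa(r)<\infty$ is equivalent to $\sum2^j\kappa(2^j)<\infty$. So Theorems \ref{thk} and \ref{thl} follow from Lemma \ref{compare} and Theorem \ref{thb}.

Sections \ref{svar} to \ref{sstrong} prove Theorem \ref{thb}. The constants $C$ are absolute in Sections \ref{svar} and \ref{smax}. Afterwards they may depend on the law of the process.

\subsection{Variances}\label{svar}

Set $\gamma_j=2^{-j}\sum_{i\le j}2^i\eps_i$, so that $\sum_j\gamma_j\le2\Gamma$. Put $B_0=\{1\}$, $B_i=(2^{i-1},2^i]$ for $i\ge1$, and $A_i=1-B_i$. For $0\le i\le j$, these sets partition $[1,2^j]$ and $(-2^j,0]$ respectively.

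\begin{lemma}\label{adj}
If $F_i$ and $G_i$ are $1$-Lipschitz functions of $X_{A_i}$ and $X_{B_i}$, then
\[
\Big|\cov\Big(\sum_{i\le j}F_i,\sum_{i\le j}G_i\Big)\Big|\le36\cdot2^j\gamma_j .
\]
\end{lemma}

\begin{proof}
The covariance equals $\sum_i\cov(\sum_{k\le i}F_k,G_i)+\sum_i\cov(F_i,\sum_{k<i}G_k)$. The inner sums are $1$-Lipschitz, because their terms involve disjoint coordinates. For $i\ge1$, inequality \eqref{B} with gap $2^{i-1}$ and $\ell=2^{i+1}$ bounds each of the two terms by $16\cdot2^{i-1}\eps_{i-1}$. The term $i=0$ is at most $4\eps_0$.
\end{proof}

Taking $F_i=S(A_i)$ and $G_i=S(B_i)$ gives $|2^{-j-1}\E S_{2^{j+1}}^2-2^{-j}\E S_{2^j}^2|\le36\gamma_j$. Therefore
\begin{equation}\label{var}
\sigma^2=\lim_j2^{-j}\E S_{2^j}^2\ \text{ exists},\qquad\E S_{2^j}^2\le C\Gamma2^j .
\end{equation}

\subsection{A maximal inequality}\label{smax}

Define $u_j(y)=2^{-j}\E(M_j-y)_+^2$, a nonincreasing function of $y$.

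\begin{lemma}\label{rec}
Let $z_0,z_1,\dots$ be positive. Put $\bar z_j=z_0+\dots+z_j$ and $d_i=\E(M_i-z_i)_+$. For $y\ge\bar z_j$,
\[
u_{j+1}(y+\bar z_j)\le u_j(y)+\pi_j,\qquad\text{where}\quad
\pi_j=54\gamma_j+6\sum_{i\le j}2^{-(j-i)/2}\,2^{-i}d_i^2 .
\]
\end{lemma}

\begin{proof}
Let $M^-=M((-2^j,0])$ and $M^+=M([1,2^j])$. Let $\alpha$ and $\beta$ be the larger and the smaller of these. Since $y\ge\bar z_j$,
\[
(\alpha+\beta-y-\bar z_j)_+^2\le\big((\alpha-y)_++(\beta-\bar z_j)_+\big)^2\le(\alpha-y)_+^2+3(\alpha-\bar z_j)_+(\beta-\bar z_j)_+ .
\]
By subadditivity and stationarity it follows that
\[
\E(M_{j+1}-y-\bar z_j)_+^2\le2\E(M_j-y)_+^2+3\E\big[(M^--\bar z_j)_+(M^+-\bar z_j)_+\big].
\]
Now $(M^+-\bar z_j)_+\le\sum_{i\le j}(M(B_i)-z_i)_+$, and the $i$th term has mean at most $d_i$. The same holds for $M^-$ with the sets $A_i$. By Lemma \ref{adj}, the last expectation is at most $36\cdot2^j\gamma_j+(\sum_{i\le j}d_i)^2$. Finally, the Cauchy--Schwarz inequality gives $2^{-j}(\sum_{i\le j}d_i)^2\le4\sum_{i\le j}2^{-(j-i)/2}2^{-i}d_i^2$.
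\end{proof}

\begin{proposition}\label{maxi}
We have $\E M_K^2\le C\Gamma2^K$, and $(2^{-K}M_K^2)_{K\ge0}$ is uniformly integrable.
\end{proposition}

\begin{proof}
Assume $X_0\ne0$, and let $\Lambda_K=\max_{i<K}2^{-i}\E M_i^2$ for $K\ge1$. Fix $x>0$ and take $z_i=x2^{(K+i)/4}$. For $i<K$ we have $d_i\le\E M_i^2/z_i$, so $2^{-i}d_i^2\le\Lambda_K^2x^{-2}2^{(i-K)/2}$. Also $\bar z_j\le7z_j$ and $57z_j\le50z_{j+1}$. Applying Lemma \ref{rec} with $y=50z_j$ for $j=k,\dots,K-1$ gives
\begin{equation}\label{iter}
u_K(50x2^{K/2})\le u_k(50x)+C\sum_{j\ge k}\gamma_j+\frac{C\Lambda_K^2}{x^2},\qquad0\le k\le K .
\end{equation}
For $k=0$ the right-hand side is at most $C(\Gamma+\Lambda_K^2/x^2)$.

For $K>h$, cut $[1,2^K]$ into $2^h$ intervals $B$ of equal length, and put $y=50x2^{(K-h)/2}$. Then
\[
M_K\le\sum_B|S(B)|+2\max_BM(B),\qquad\max_BM(B)^2\le2y^2+2\sum_B(M(B)-y)_+^2 .
\]
Use \eqref{var}, and \eqref{iter} at level $K-h$, with $x^2=2^{h/2}\Lambda_K$. This gives
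\[
2^{-K}\E M_K^2\le C\big(2^h\Gamma+2^{-h}x^2+\Lambda_K^2/x^2\big)\le C'\big(2^h\Gamma+2^{-h/2}\Lambda_K\big).
\]
Fix $h$ so that $C'2^{-h/2}\le1/2$. For $K\le h$ we have the trivial bound $2^{-K}\E M_K^2\le2^h\Gamma$. Induction on $K$ now yields $\sup_K\Lambda_K\le C\Gamma$.

Returning to \eqref{iter}, we obtain
\[
\limsup_{x\to\infty}\ \sup_Ku_K(50x2^{K/2})\le C\sum_{j\ge k}\gamma_j
\]
for every $k$. Letting $k\to\infty$ proves the uniform integrability.
\end{proof}

\subsection{Proof of the weak invariance principle}

Comparing $n$ with the next power of $2$, Proposition \ref{maxi} gives the maximal inequality of Theorem \ref{thb} and the uniform integrability in (W). For a stationary sequence, this uniform integrability implies that $(W_n)$ is tight and that its limit points have continuous paths \cite[Theorem 8.4]{Bil}.

Let $V$ be a limit point. It is centered and square integrable, with stationary increments. Consider finitely many time intervals separated by gaps of length $\delta>0$. Apply \eqref{B} to the complex exponential of a multiple of the last increment of $W_n$, and to that of a linear combination of the earlier increments. The Lipschitz constants are $O(n^{-1/2})$, we have $\ell\le n$, and we can take $2^j\asymp\delta n$. So the covariance is $O(\eps_j)$, which tends to $0$. Hence the corresponding increments of $V$ are independent. By continuity the same holds without gaps, and so $V=sW$ for some $s\ge0$.

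Let $2^K\le n<2^{K+1}$, and pass to a further subsequence along which $2^K/n\to t\in[1/2,1]$. Then $\E S_{2^K}^2/n$ tends to $s^2t$ by uniform integrability, and to $\sigma^2t$ by \eqref{var}. Thus $s=\sigma$. This proves (W), and also $\E S_n^2/n\to\sigma^2$. \qed

\subsection{Moderate deviations}

Put $L_K=\log(K+3)$ and $a_K=(2^KL_K)^{1/2}$. Let $\Delta_K(\delta)$ be the minimum of $\P(|S_{2^K}-G|>\delta a_K)$ over all couplings of $S_{2^K}$ with a variable $G\sim\cN(0,\sigma^22^K)$.

\begin{proposition}\label{md}
\begin{enumerate}
\item[(i)] There is a constant $C_0$ such that $\sum_K\P(M_K>C_0a_K)<\infty$.
\item[(ii)] For every $\delta>0$, $\sum_K\Delta_K(\delta)<\infty$.
\end{enumerate}
\end{proposition}

In this subsection $K$ is large, and ``summable'' refers to the index $K$.

\subsubsection{Truncation}

Call a positive nondecreasing sequence $(x_K)$ an \emph{upper sequence} if $\P(M_K>x_K2^{K/2})$ is summable. By Proposition \ref{maxi} and Chebyshev's inequality, $x_K=K+1$ is one.

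\begin{lemma}\label{trunc}
Let $(x_K)$ be an upper sequence. Let $j(K)\le K$ be integers tending to infinity and let $y_K>0$. Assume that, for large $K$,
\[
j(K+1)-j(K)\in\{0,1\},\qquad y_{K+1}\ge\tfrac54y_K,\qquad\text{and that}\quad\frac{y_K}{x_K2^{j(K)/2}}\to\infty .
\]
Then $2^{-j(K)}y_K\,\E(M_{j(K)}-y_K)_+$ is summable.
\end{lemma}

\begin{proof}
Use Lemma \ref{rec} with $z_i=x_i2^{i/2}$. By the Cauchy--Schwarz inequality and Proposition \ref{maxi}, $2^{-i}d_i^2\le C\P(M_i>z_i)$. Hence $\sum_j\pi_j<\infty$.

Write $j=j(K)$ and $j'=j(K+1)$. For large $K$ we have $\bar z_j\le4x_K2^{j/2}\le y_K/8$, so $y_K+\bar z_j\le\frac9{10}y_{K+1}$. By Lemma \ref{rec} if $j'=j+1$, and by monotonicity if $j'=j$,
\[
u_{j'}\big(\tfrac9{10}y_{K+1}\big)\le u_j(y_K)+(j'-j)\pi_j .
\]
Since $(M-\frac9{10}y)_+^2\ge(M-y)_+^2+\frac15y(M-y)_+$, it follows that
\[
\tfrac15\,2^{-j'}y_{K+1}\E(M_{j'}-y_{K+1})_+\le u_j(y_K)-u_{j'}(y_{K+1})+(j'-j)\pi_j .
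\]
Sum over $K$. The terms in $u$ telescope, and each $\pi_j$ occurs at most once.
\end{proof}

\subsubsection{Decoupling}

We shall use two choices of an integer $H=H_K$, namely
\[
H=\lceil3\log_2K\rceil\qquad\text{and}\qquad H=\lceil12\log_2L_K\rceil .
\]
A choice is \emph{admissible} if $2^{H/2}/(x_K\sqrt{L_K})\to\infty$ for some upper sequence $(x_K)$. Dropping the index $K$, set
\[
n=2^K,\quad p=2^{K-H},\quad y=\frac aL=\sqrt{\frac nL},\quad d=\lceil2\log_2H\rceil,\quad c=2^d\sum_{i=K-H}^K\eps_{i-d}.
\]
We have $c/H^3\le2H^{-1}\sum_{K-2H\le i\le K}\eps_i$. A given $\eps_i$ occurs here for $O(H_i)$ values of $K$, all at least $i$. Therefore
\begin{equation}\label{csum}
\sum_Kc_K/H_K^3<\infty .
\end{equation}

Call the intervals $B=[kp,(k+1)p)$, $k\in\Z$, \emph{cells}, and define
\[
\cC=\{t\in\Z:\ (t\bmod2^i)\ge2^{i-d}\ \text{ for all }K-H\le i\le K\}.
\]
This set has period $n$ and density $\varrho\ge1-(H+1)/H^2\ge1/2$. For each cell $B$, the set $B\setminus\cC$ is an initial segment of $B$.

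Call $A\subset[0,n)$ \emph{simple} if it is an interval or if $A=[0,n)\setminus\cC$. For a simple set $A$, an integer $\omega\in[0,n)$ and a cell $B\subset[-n,n)$, put
\[
P_B=A\cap((B\cap\cC)+\omega),\qquad\xi_B=f_{2y}(S(P_B))-\E f_{2y}(S(P_B)),\qquad Y=Y^{A,\omega}=\sum_B\xi_B .
\]
Each $P_B$ is a union of at most two subintervals of $B+\omega$. Let $Y^*=\sum_B\xi_B^*$, where the $\xi_B^*$ are independent and $\xi_B^*$ has the law of $\xi_B$.

\begin{lemma}\label{dec}
Let $H$ be admissible. There are variables $R=R_K\ge0$ with $\sum_K\E R_K/a_K<\infty$ such that the following holds. If $A$ is simple and lies in an interval of $\ell$ points, then for all $\omega$, $\tau\in\R$, $s\ge1$ and $b>0$,
\begin{gather}
|\E e^{i\tau Y}-\E e^{i\tau Y^*}|\le16\tau^2\ell c,\qquad\qquad\E e^{s|Y^*|/y}\le2e^{C_sL|A|/n},\label{cf}\\
\P(|S(A)|>R+4ba)\le\frac{C\ell c}{b^2nL}+2\exp\Big(-\frac{sbL}2+C_sL\frac{|A|}n\Big),\label{tail}
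\end{gather}
where $C_s$ depends only on $s$ and $\Gamma$. Moreover,
\begin{equation}\label{Rb}
\max_{B\subset[0,n)}M(B)\le y+R,\qquad\big|S([0,n)\cap\cC)-Y^{[0,n),0}\big|\le R .
\end{equation}
\end{lemma}

\begin{proof}
Bisect $[-n,n)$ repeatedly down to the cells. In an interval of length $2^{i+1}$ of this tree, the first $2^{i-d}$ points of the right half are not in $\cC$. The sums of the $\xi_B$ over the two halves are $1$-Lipschitz. By \eqref{B}, replacing the characteristic function of their total by the product of their characteristic functions costs at most
\[
4\tau^2\min(2^{i+1},\ell)^2\,2^{d-i}\eps_{i-d}.
\]
The cost is zero unless both halves meet $A-\omega$, which happens for at most $\ell2^{-i-1}+1$ intervals of this length. Since $(\ell2^{-i-1}+1)\min(2^{i+1},\ell)^2\le\ell2^{i+2}$, summing over $i$ gives the first part of \eqref{cf}.

The second part follows from $e^v\le1+v+v^2e^{|v|}$, because $|\xi_B|\le4y$, $\E\xi_B^2\le\E S(P_B)^2\le C\Gamma|P_B|$ and $y^{-2}=L/n$.

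Write $\avg$ for the average over $\omega\in[0,n)$, and define
\[
R^\omega=2\sum_{B\subset[-n,n)}\big[(M(B+\omega)-y)_++\E(M_{K-H}-y)_+\big],\qquad R=R^0+2\avg R^\omega .
\]
Then $\E R/a=24\,p^{-1}y\,\E(M_{K-H}-y)_+$, which is summable by Lemma \ref{trunc}. Since $S(P_B)$ is centered and $|S(P_B)|\le2M(B+\omega)$, we have $|S(A\cap(\cC+\omega))-Y^{A,\omega}|\le R^\omega$. This and the definition of $R^0$ give \eqref{Rb}. Every integer belongs to $\cC+\omega$ for a proportion $\varrho$ of the values of $\omega$. Hence
\begin{equation}\label{avg}
|S(A)|=\varrho^{-1}\big|\avg S(A\cap(\cC+\omega))\big|\le2\avg|Y^{A,\omega}|+R .
\end{equation}

Let $\phi$ be the convolution of $(|x|-1)_+$ with a smooth even density supported in $[-\frac12,\frac12]$. Then
\[
(|x|-1)_+\le\phi(x)\le(|x|-\tfrac12)_+ .
\]
As $\phi''$ is smooth, even and compactly supported, $\phi(x)=\int(1-\cos\tau x)\tau^{-2}g(\tau)\,d\tau$ for an integrable function $g$. By \eqref{avg}, Markov's inequality and \eqref{cf},
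\[
\P(|S(A)|>R+4ba)\le\avg\E\phi\Big(\frac{Y}{ba}\Big)\le\frac{C\ell c}{b^2a^2}+\avg\E\phi\Big(\frac{Y^*}{ba}\Big).
\]
If $sbL\ge1$, then $\phi(x)\le\exp(sbL(|x|-\frac12))$, and \eqref{tail} follows from the second part of \eqref{cf}. If $sbL<1$, the right-hand side of \eqref{tail} exceeds $1$.
\end{proof}

\subsubsection{Proof of Proposition \ref{md}(i)}

We first claim that if $H$ is admissible, then $H^4\sqrt L$ is an upper sequence. A subinterval of $[0,n)$ is a disjoint union of at most two dyadic intervals of each length $n2^{-h}$, $0\le h\le H$, and at most two parts of cells. Apply \eqref{tail} with $s=1$ and $b=H^2$ to all these dyadic intervals. The sum of the bounds is at most
\[
\frac{C(H+1)c}{H^4L}+2^{H+2}e^{-H^2L/2+C_1L},
\]
which is summable by \eqref{csum}. So is $\P(R>a)$. Outside these events, \eqref{Rb} gives
\[
M([0,n))\le2(H+1)(1+4H^2)a+4a\le H^4a .
\]
This proves the claim.

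The upper sequence $K+1$ makes the first choice of $H$ admissible. By the claim, there is an upper sequence of order $L^{9/2}$. This makes the second choice admissible, and so there is an upper sequence of order $\sqrt L(\log L)^4$. \emph{From now on $H$ is the second choice.}

Let $h=\lceil9\log_2\log L\rceil$. Lemma \ref{trunc} applies with $j(K)=K-h$ and $y_K=a$. It shows that $2^h\P(M_{K-h}>2a)$ is summable. Next apply \eqref{tail} to the intervals $[0,kn2^{-h})$, $k\le2^h$, with $s=1$ and $b=2C_1+6$. The bounds add up to at most $2^h(Cc/L+2e^{-3L})$. This is summable by \eqref{csum}, since $2^hH^3=o(L)$.

Outside these events and $\{R>a\}$, every sum $S([0,t))$ with $t\le n$ is at most $(4b+3)a$ in absolute value. Thus (i) holds with $C_0=8b+6$. \qed

\subsubsection{Proof of Proposition \ref{md}(ii)}

Fix $\delta\in(0,1)$, and let $Y=Y^{[0,n),0}$. We pass from $S([0,n))$ to a Gaussian variable in three steps.

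\emph{From $S([0,n))$ to $Y$.} The set $A=[0,n)\setminus\cC$ is simple and $|A|=o(n)$. Use \eqref{tail} with $b=\delta$ and $s=6/\delta$, together with \eqref{Rb}. Since $c/L$ and $\P(R>\delta a)$ are summable, so is $\P(|S([0,n))-Y|>6\delta a)$.

\emph{From $Y$ to $Y^*$.} Let $\zeta$ be an independent variable with a smooth density $\rho$ supported in $[-1,1]$. By Fourier inversion and \eqref{cf}, the densities of $Y+\delta a\zeta$ and $Y^*+\delta a\zeta$ differ everywhere by at most $C\delta^{-3}nc/a^3$. Also $\P(|Y^*|>(C_1+2)a)\le2e^{-2L}$. Integrate the positive part of the second density minus the first, separately over $|z|\le(C_1+3)a$ and its complement. This bounds the total variation distance by $C\delta^{-3}c/L+2e^{-2L}$. So there is a coupling for which $\P(|Y-Y^*|>2\delta a)$ is summable.

\emph{From $Y^*$ to a Gaussian variable.} By (W), the quadratic Wasserstein distance between the law of $S_k$ and $\cN(0,\sigma^2k)$ is $o(\sqrt p)$, uniformly in $k\le p$. For a cell $B\subset[0,n)$, the set $B\cap\cC$ is an interval and
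\[
\E(S(B\cap\cC)-\xi_B)^2\le\E(M_{K-H}-y)_+^2=o(p),
\]
by uniform integrability and because $y^2/p=2^H/L\to\infty$. We can therefore construct independent pairs $(\xi_B^*,G_B)$, with $G_B\sim\cN(0,\sigma^2p)$, such that $D_B=\xi_B^*-G_B$ satisfies $\E D_B^2\le o(p)+3\sigma^2|B\setminus\cC|$ uniformly in $B$. In particular $\sum_B\E D_B^2=o(n)$.

Let $s=3/\delta$. Since $|D_B|\le5\max(y,|G_B|)$,
\[
\E\big[D_B^2e^{s|D_B|/y}\big]\le e^{5s}\E D_B^2+25\,\E\big[G_B^2e^{5s|G_B|/y};|G_B|>y\big]=e^{5s}\E D_B^2+o(p).
\]
With $G=\sum_BG_B$ we get $\E e^{\pm s(Y^*-G)/y}\le e^{o(L)}$. Hence $\P(|Y^*-G|>\delta a)\le2e^{-3L+o(L)}$, which is summable.

Gluing the three couplings shows that $\Delta_K(9\delta)$ is summable. \qed

\subsection{Proof of the strong invariance principle}\label{sstrong}

\subsubsection{Randomly translated blocks}

Let $t_K=\P(M_K>C_0a_K)$ and, for $K\ge4h$,
\[
e_K(h)=2^h\big(t_{K-h}+t_{K-4h}+\Delta_{K-h}(4^{-h})\big)+2^{12h}\eps_{K-4h}.
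\]
For each fixed $h$ this is summable in $K$, by Proposition \ref{md}. So we can choose nondecreasing integers $h_K\to\infty$, for $K\ge4$, with $1\le h_K\le K/4$ and $\sum_Ke_K(h_K)<\infty$.

Cut $[2^K,2^{K+1})$ into $2^{h_K}$ intervals $I$ of equal length, the \emph{blocks of generation $K$}. Let $I^\circ$ be $I$ without its first $2^{K-4h_K}$ points, and let $b_K=4^{-h_K}a_K$.

Take variables $U_K$ uniform on $\{0,\dots,2^{K-h_K}-1\}$ and variables $\zeta_I$ with density $\rho$, all independent of each other and of the process. Put $V_K=U_4+\dots+U_K$. Then $V_K<2^K$ and $V_K=o(2^K)$. For a block $I$ of generation $K$, define
\[
Z_I=S(I^\circ+V_K)+b_K\zeta_I .
\]
Let $Z_{<I}$ be the vector of the $Z_{I'}$ for all blocks $I'$ preceding $I$. Let $\beta_I$ be the total variation distance between the law of $(Z_{<I},Z_I)$ and the product of the laws of $Z_{<I}$ and $Z_I$.

\begin{lemma}\label{beta}
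We have $\sum_I\beta_I<\infty$.
\end{lemma}

\begin{proof}
Let $I$ be of generation $K$. Write $h=h_K$ and $\rho_K(z)=\rho(z/b_K)/b_K$. Let $E$ be a Borel set of values of $(Z_{<I},Z_I)$, and let $E_z$ be its section at $Z_I=z$. Given the $U_k$, translate time by $-V_K$. By stationarity,
\[
\P((Z_{<I},Z_I)\in E)=\int\E\big[F_z\,\rho_K(z-S(I^\circ))\big]\,dz,
\]
where
\[
F_z=\P\Big(\big(S(I'^\circ+V_k-V_K)+b_k\zeta_{I'}\big)_{I'<I}\in E_z\ \Big|\ (X_t)_{t\in\Z}\Big)
\]
and $k$ denotes the generation of $I'$. The product measure gives $E$ the mass $\int\E F_z\,\E\rho_K(z-S(I^\circ))\,dz$.

The variable $F_z$ is a function of the $X_t$ with $-2^K<t<\min I$. We bound its Lipschitz constant. For fixed $(U_k)$, changing one sum of generation $k$ by $v$ changes the probability over the $\zeta_{I'}$ by at most $\|\rho'\|_1|v|/b_k$. A given time $t$ belongs to at most one translated block of generation $k$. It belongs to one with probability at most $2^{k-K+h}$: for $k<K$ this is because $V_K-V_k$ contains the uniform variable $U_K$, and for $k=K$ it is trivial. Since $b_k\ge4^{-h}a_k$,
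\[
\Lip F_z\le C\sum_{k\le K}\frac{2^{k-K+h}}{b_k}\le\frac{C8^h}{a_K}.
\]
Also $\Lip\rho_K\le C16^h/a_K^2$. By \eqref{B} with gap $2^{K-4h}$ and $\ell=2^{K+2}$,
\[
|\cov(F_z,\rho_K(z-S(I^\circ)))|\le C\,2^{11h}\,2^Ka_K^{-3}\,\eps_{K-4h}.
\]
Integrate this over $|z|\le(C_0+1)a_K$. The remaining values of $Z_I$ have probability at most $t_{K-h}$. Thus $\beta_I\le t_{K-h}+C2^{11h}\eps_{K-4h}$, and the sum over generation $K$ is at most $Ce_K(h_K)$.
\end{proof}

\subsubsection{Construction of the Brownian motion}

Berbee's lemma \cite{Ber} provides a variable $Z_I^*$ which is a function of $(Z_{<I},Z_I)$ and of a new independent uniform variable, has the law of $Z_I$, is independent of $Z_{<I}$, and satisfies $\P(Z_I^*\ne Z_I)=\beta_I$. The uniform variables being independent of everything else, $Z_I^*$ is independent of all earlier $Z_{I'}^*$. So the $Z_I^*$ are mutually independent. By Lemma \ref{beta}, almost surely $Z_I^*=Z_I$ for all but finitely many $I$.

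Let $I$ be of generation $K$ and $h=h_K$. Since $a_{K-4h}\le b_K$,
\[
\P\big(|S(I+V_K)-Z_I|>(C_0+1)b_K\big)\le t_{K-4h}.
\]
Moreover $S(I+V_K)$ has the law of $S_{2^{K-h}}$. Using further independent uniform variables, we can therefore construct from the $Z_I^*$ independent variables $G_I\sim\cN(0,\sigma^2|I|)$ with
\[
\P\big(|Z_I^*-G_I|>(C_0+2)b_K\big)\le t_{K-4h}+\Delta_{K-h}(4^{-h}).
\]
By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{close}
|S(I+V_K)-G_I|\le(2C_0+3)4^{-h_K}a_K\quad\text{for all but finitely many }I .
\end{equation}
Filling in with independent Brownian bridges, we obtain a standard Brownian motion $W$ such that $G_I=\sigma(W(\max I)-W(\min I-1))$ for every $I$.

For each fixed $h$, the series $\sum_K2^{h+2}t_{K-h}$ converges. Hence, almost surely for large $K$, every interval $J\subset[0,2^{K+2})$ with $|J|\le2^{K-h}$ satisfies $|S(J)|\le2C_02^{-h/2}a_K$. So sums over subintervals of $[0,2^{K+2})$ of length $o(2^K)$ are almost surely $o(a_K)$, uniformly in their position. The same holds for the increments of $W$ between integer times, which form an independent sequence.

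For $t\in[2^K,2^{K+1})$, the sum $S([2^K,t])$ differs from $\sum_{I\subset[2^K,t]}S(I+V_K)$ by at most three such short sums. There are $2^{h_K}$ blocks in generation $K$, so \eqref{close} gives
\[
\max_{2^K\le t<2^{K+1}}\big|S([2^K,t])-\sigma(W(t)-W(2^K-1))\big|\le C2^{-h_K}a_K+o(a_K)=o(a_K)
\]
almost surely. Since $\sum_{k\le K}a_k\le4a_K$, summing over the generations proves (S). This completes the proof of Theorem \ref{thb}. \qed

\subsection{Proof of Theorem \ref{thopt}}

In (i), large values occur in long runs, as in the examples of \cite{DMR}; see also Bradley \cite{Bra} for strongly mixing examples with prescribed quantiles. We arrange the runs as in Matheron's dead leaves model. In (iii) we add rare coboundaries, a device used in \cite{VS}.

\subsubsection{Parts (i) and (ii)}

Put $\alpha_0=1$. For $j\ge1$, let $\alpha_j$ be the smallest solution of
\[
\int_0^{\alpha_j}Q=\tfrac14\min(\lambda(2^j),\E|X_0|).
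\]
Then $\frac14\ge\alpha_j\downarrow0$. By \eqref{psiQ} and concavity, $\int_0^{\alpha_j}Q^2\ge\Psi(\lambda(2^j))/4$. Since \eqref{dmr} fails, $\sum_j2^j\int_0^{\alpha_j}Q^2=\infty$, and summation by parts gives
\begin{equation}\label{div}
\sum_j2^j\int_{\alpha_{j+1}}^{\alpha_j}Q^2=\infty .
\end{equation}

Define $r_j\in[0,1]$ by $(1-r_j)^{2^j}=(1-\alpha_j)/(1-\alpha_{j+1})$. Then $2^jr_j\ge\alpha_j-\alpha_{j+1}$. Independently for all $s\in\Z$ and $j\ge0$, place with probability $r_j$ a \emph{leaf} of level $j$ on $[s,s+2^j)$. Give it the value $\pm Q(U)$, with an independent fair sign and $U$ uniform on $(\alpha_{j+1},\alpha_j)$.

Among the leaves covering $t$, take those of highest level, and among them the one starting last. Let $X_t$ be its value. The level of this leaf is at least $j$ with probability $\alpha_j$. Hence $X_t$ is well defined and has the prescribed law. The process is stationary and ergodic.

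\emph{Dependence.} For $t\ge r\ge1$, define $X_t'$ in the same way, using only the leaves that start after time $0$. These variables are jointly independent of $(X_s)_{s\le0}$. If $X_t'\ne X_t$, the leaf selected at $t$ starts at a time $s\le0$, so its level $j$ satisfies $2^j>r$. In that case $X_t'$ comes from a lower level, and $|X_t'|\le|X_t|$. With $j$ the least integer such that $2^j>r$, we get
\[
\E|X_t-X_t'|\le2\int_0^{\alpha_j}Q\le\lambda(r)/2 .
\]
Taking $s_u=0$ and replacing each $X_{t_k}$ by $X'_{t_k}$, we bound the covariance in \eqref{wd} by $v\Lip g\,\lambda(r)$.

\emph{Partial sums.} Call a leaf of level $j\ge1$ \emph{isolated} if it meets no other leaf of level at least $j$. An isolated leaf is selected at each of its points. At each level $i\ge j$, fewer than $2^{i+1}$ starting points can meet a given leaf of level $j$. So the leaf is isolated with probability at least $(1-\alpha_j)^2\ge1/2$.

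Fix $J$. Let $D_s$ be the sum of length times value over the isolated leaves of levels $1,\dots,J$ starting at $s$. Because of the signs, $(D_s)$ is a stationary ergodic sequence of martingale differences. By \eqref{div},
\[
\sigma_J^2=\E D_0^2\ge\frac12\sum_{j=1}^J2^j\int_{\alpha_{j+1}}^{\alpha_j}Q^2\longrightarrow\infty\qquad(J\to\infty).
\]
Reverse the signs of all the other leaves, and let $\tilde S_n$ be the resulting partial sums. They have the same law as $(S_n)$, and
\[
\tfrac12(S_n+\tilde S_n)=D_1+\dots+D_n+o(\sqrt n)\quad\text{a.s.}
\]
Indeed, the boundary term at $n$ is dominated by a stationary square integrable sequence.

Stationary ergodic martingale differences with finite variance obey the central limit theorem \cite[Theorem 23.1]{Bil} and the law of the iterated logarithm \cite{Sto}. Letting $J\to\infty$, the former gives $\liminf_n\P(|S_n|>x\sqrt n)\ge1/2$ for every $x$. The latter shows that the upper limit in \eqref{fail} is infinite with probability at least $1/2$, hence almost surely by ergodicity. This proves (i).

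For (ii), apply (i) to the uniform law on $\{-1,1\}$, for which $\Psi(x)=\min(x,1)$, with $\lambda(r)=\kappa(r)/5$. Then use Lemma \ref{compare}(ii). \qed

\subsubsection{Part (iii)}

The series $\sum_j2^{j-1}(\kappa(2^{j+1})-\kappa(2^{j+2}))$ diverges. Choose $e_j\in[0,1]$, at most equal to its $j$th term, with $e_j\to0$ and $\sum e_j=\infty$. Split the indices into consecutive finite groups $\mathcal J_k$ with $1\le\sum_{j\in\mathcal J_k}e_j\le2$. Choose integers $n_k$ with $2^{\max\mathcal J_k}=o(n_k)$.

Let $(\xi_{s,j})$ be independent variables. For $j\in\mathcal J_k$, let $\xi_{s,j}$ take each of the values $\pm2^{-j}\sqrt{n_k}$ with probability $e_j/(4n_k)$, and be $0$ otherwise. Its variance is $4^{-j}e_j/2$. Put
\[
X_t'=\sum_{j,s}\xi_{s,j}\,g_j(t-s),\qquad g_j=\mathbf 1_{[0,2^j)}-\mathbf 1_{[2^j,2^{j+1})}.
\]
This series converges in $L^2$.

For two functions of independent variables, the martingale decomposition bounds the covariance by the sum, over the variables, of the variance times the two partial Lipschitz constants. Hence $X'$ is $\kappa$-weakly dependent with coefficients at most $\sum_{j:2^{j+1}>r}2^{-j}e_j\le\kappa(r)/2$. Its spectral density $w$ satisfies
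\[
w(\tau)\le C\sum_je_j\min(4^j\tau^2,\,4^{-j}\tau^{-2}),\qquad|\tau|\le\pi .
\]
So $w$ is bounded and tends to $0$ at the origin.

Let $X''$ be an independent centered Gaussian sequence with spectral density $1+\sup w-w$, and let $X=X'+X''$. The terms of $X$ are uncorrelated. At nonzero lags the covariances of $X''$ are opposite to those of $X'$, so \eqref{qa} bounds the coefficients of $X''$ by $\kappa(r)/2$. Conditioning on $X''$ shows that $\kappa$-coefficients add for independent processes. Thus $X$ has coefficients at most $\kappa(r)$. The partial sums of $X'$ have variance $o(n)$, so the finite-dimensional limits of $W_n$ are those given by $X''$, which are Brownian.

Now let $n=n_k$. Consider the event that exactly one of the $\xi_{s,j}$ with $j\in\mathcal J_k$ and $|s|\le n$ is nonzero, and that it has $1\le s\le n/2$. Its probability is bounded away from $0$ as $k\to\infty$. On this event, the group $\mathcal J_k$ contributes $\pm\sqrt n$ to $S([s,s+2^j))$. The other contributions are independent of this group and symmetric. So $|S([s,s+2^j))|\ge\sqrt n$ with conditional probability at least $1/2$. Since $2^j=o(n)$, the processes $W_n$ cannot converge in $D([0,1])$ to a continuous limit. \qed

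\subsection{Proof of Lemma \ref{lemlip}}

Let $j\ge2$ and $r=2^{j-2}$. Take $I,J,f,g$ as in the definition of $\eps_j$, and let $\ell=\max J-\min I+1$. We have $\|X_t-X_t^{(r)}\|_2\le\|Y_0\|_2\sum_{|i|>r}b_i$. So replacing $X$ by $X^{(r)}$ changes the covariance by at most $C\ell^2\sum_{|i|>r}b_i$.

The variables $f(X_I^{(r)})$ and $g(X_J^{(r)})$ are functions of the inputs with Lipschitz constants at most $b=\sum_ib_i$. They involve intervals at distance at least $2^{j-1}$ from each other, contained in an interval of $2\ell$ points. By \eqref{B},
\[
\eps_j(X)\le8b^2\eps_{j-1}(Y)+C2^j\sum_{|i|>2^{j-2}}b_i ,
\]
and the right-hand side is summable in $j$. \qed

\end{document}
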